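\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Lk}{\mathcal{L}_k}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}}

\begin{document}

\title{\large\bf The asymptotic multiple choice number of locally almost 3-colorable planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m$ be a positive integer. The $m$-fold choice number of a graph is the least $a$ such that, from any lists of $a$ colors, one can give $m$ colors to each vertex with adjacent vertices receiving disjoint sets. Its maximum over planar graphs lies between $22m/5$ and $5m$. Chappell, who proved the lower bound, suggested that the right constant is $9/2$ or $5$. We show that it is exactly $22/5$ for a large class containing his examples. Fix $k\ge1$, and consider the planar graphs in which every ball of radius $22$ becomes $3$-colorable after deleting at most $k$ vertices. The maximum $m$-fold choice number of these graphs is $22m/5+O_k(m^{31/32})$. As a consequence, they are $(9m,2m)$-choosable for all large $m$, and the strong fractional choice number of the class is less than $5$.
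\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Suppose $L$ assigns a set $L(x)$ of colors to each vertex $x$ of a graph $G$. An \emph{$m$-fold $L$-coloring} selects $m$ colors from each list so that the sets selected at the two ends of an edge are disjoint. Following Erd\H{o}s, Rubin and Taylor \cite{ERT}, we call $G$ \emph{$(a,m)$-choosable} if such a coloring exists whenever all lists have size $a$. The least such $a$ is the \emph{$m$-fold choice number} $ch_m(G)$. The \emph{strong fractional choice number}, due to Zhu \cite{Zhu}, can be written as
\begin{equation}\label{eq-strong}
ch^s_f(G)=\sup_{m\ge1}\frac{ch_m(G)-1}{m};
\end{equation}
see \cite{XZ}. For a class of graphs, each parameter is defined as the supremum over the class.

For a single graph, $ch_m(G)/m$ tends to the fractional chromatic number, by the work of Alon, Tuza and Voigt \cite{ATV}. For a class, the graph may grow with $m$, and the behavior is different. Nor is it governed by the ordinary choice number: Gu and Xu \cite{GX} and Hu and Li \cite{HL} recently showed that $ch_f^s(G)-ch_1(G)$ is unbounded.

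Let $\Pl$ be the class of planar graphs. Tuza and Voigt \cite{TV} extended Thomassen's $5$-choosability theorem \cite{Thomassen} to $ch_m(\Pl)\le5m$. Voigt \cite{Voigt} found a planar graph that is not $4$-choosable, and such graphs can even be $3$-colorable \cite{VW}. Zhu \cite{Zhu} proved that $ch_m(\Pl)\ge(4+\frac29)m$. The constant was raised to $4+\frac13$ by Xu and Zhu \cite{XZ}, and to $4+\frac25$ by Chappell \cite{Chappell}. Hence
\[
\frac{22}{5}m\le ch_m(\Pl)\le 5m .
\]

\begin{conjecture}[\cite{Zhu}]\label{conj-zhu}
For some $m$, all planar graphs are $(5m-1,m)$-choosable. More strongly, all planar graphs are $(9,2)$-choosable.
\end{conjecture}

Chappell \cite{Chappell} conjectured that there is a threshold $r$ such that all planar graphs are $(a,m)$-choosable exactly when $a/m\ge r$, and he considered $r=9/2$ and $r=5$ the likely values. He proved that the threshold is $3$ for bipartite planar graphs and $5$ for $K_5$-minor-free graphs. In both cases the upper bound is a multiple version of a theorem on ordinary list coloring. Going below such a bound is harder. For triangle-free planar graphs, Hu and Xu \cite{HX} used discharging to replace the degeneracy bound $4m$ by $(15m,4m)$-choosability, which answered a question of Jiang and Zhu \cite{JZ}. The lower bound on the ratio given in \cite{JZ} is $3+\frac1{17}$. These results suggest the following question.

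\begin{question}\label{question}
What is the asymptotic value of $ch_m/m$ for the class of planar graphs and for its natural subclasses?
\end{question}

We answer it for the following classes.

\begin{definition}\label{def-class}
For $k\ge1$, let $\Lk$ be the class of planar graphs $G$ with this property: for each vertex $u$ there is a set $W(u)$ of at most $k$ vertices such that the vertices outside $W(u)$ at distance at most $22$ from $u$ induce a $3$-colorable graph.
\end{definition}

The class $\Lk$ contains every planar graph that is $3$-colorable after deleting $k$ vertices. It contains every planar graph having a $4$-coloring in which the vertices of one color are pairwise at distance at least $45$. It also contains all planar graphs of maximum degree $\Delta$, once $k$ is large in terms of $\Delta$.

\begin{theorem}\label{main-thm}
For every fixed $k\ge1$,
\[
\frac{22}{5}m\le ch_m(\Lk)\le\frac{22}{5}m+O_k\bigl(m^{31/32}\bigr).
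\]
\end{theorem}

The lower bound is Chappell's, since his examples become $3$-colorable when one vertex is deleted. The upper bound is the new part. We know of no published bound below $5m$ for these classes, even for $3$-colorable planar graphs. Combining it with \eqref{eq-strong} and the bound $5m$ for small $m$ gives the following.

\begin{corollary}
For each $k\ge1$ and all sufficiently large $m$, every graph in $\Lk$ is $(9m,2m)$-choosable and $(5m-1,m)$-choosable. Moreover, $22/5\le ch^s_f(\Lk)<5$.
\end{corollary}

We do not settle Question~\ref{question} for all planar graphs. Theorem~\ref{main-thm} also says nothing about $(9,2)$-choosability, and it does not improve the bound of \cite{HX} for triangle-free graphs. It does show that a family of planar graphs beating $22/5$ asymptotically must contain balls of radius $22$ that are arbitrarily many vertex deletions away from being $3$-colorable. We expect that $ch_m(\Pl)=(22/5+o(1))m$.

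Here is the plan of the paper. Section~\ref{sec-pre} sets up fractional list colorings and proves two lemmas on sharing colors. In Section~\ref{sec-RC} we show that, at ratio $22/5$, a configuration attached to two precolored vertices can be colored fractionally. In Section~\ref{sec-order} we build every graph of $\Lk$ from such configurations of bounded size, and deduce Theorem~\ref{main-thm}.

\section{Preliminaries}\label{sec-pre}

We write $N(x)$ for the neighborhood of a vertex $x$, and $t_+=\max\{t,0\}$. The distance from a vertex to an empty or unreachable set is infinite.

\subsection{Fractional list colorings}

Fix a positive integer $n$, and give each color weight $1/n$. Thus a set $A$ of colors has \emph{weight} $|A|/n$. For a finitely supported function $f$ on colors, put $\int f=\frac1n\sum_c f(c)$. We scale the problem so that each vertex demands weight $15$ and a full list has weight $66=15\cdot\frac{22}5$.

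A \emph{fractional $L$-coloring} assigns to each vertex $x$ a set $\phi(x)\subseteq L(x)\times[0,1)$ so that adjacent vertices receive disjoint sets. We require the fiber of $\phi(x)$ over each color $c$ to be a finite union of half-open intervals, and denote its length by $\rho_x(c)$. We call $\rho_x$ the \emph{density} of $x$, and $\int\rho_x$ the \emph{measure} of $\phi(x)$. When we prescribe a density for a vertex, it always vanishes outside the list of that vertex.

\begin{observation}\label{obs-glue}
Suppose the intersection of two graphs $H_1$ and $H_2$ is a complete graph $K$. If they have fractional $L$-colorings with equal densities at the vertices of $K$, then $H_1\cup H_2$ has a fractional $L$-coloring in which every vertex keeps its density.
\end{observation}

\begin{proof}
Over each color, the fibers of the vertices of $K$ are disjoint and have the same lengths in both colorings. Rearrange $[0,1)$ by a piecewise translation in the second coloring so that these fibers agree with those of the first.
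\end{proof}

For $i=1,2,3$, let $I_i=[\frac{i-1}3,\frac i3)$, and let the \emph{palette} $P_i$ be the set of pairs $(c,t)$ with $t\in I_i$. Given a proper $3$-coloring with classes $V_1,V_2,V_3$, the \emph{share} of a vertex $x\in V_i$ is $L(x)\times I_i$. The shares form a fractional $L$-coloring. For lists of weight $36$, $51$ and $66$, they have measure $12$, $17$ and $22$, respectively.

For densities $\rho$ and $\rho'$, define
\[
e(\rho)=\int\Bigl(\rho-\frac13\Bigr)_+,\qquad
s(\rho,\rho')=\int\Bigl(\rho+\rho'-\frac23\Bigr)_+ .
\]
We call $e(\rho)$ the \emph{excess} of $\rho$. Note that
\begin{equation}\label{eq-s}
s(\rho,\rho')\le e(\rho)+e(\rho').
\end{equation}

\begin{definition}
The pair $(\rho,\rho')$ is \emph{light} if $\rho+\rho'\le1$, $\int\rho=\int\rho'=15$, $e(\rho)\le4$, $e(\rho')\le4$ and $s(\rho,\rho')\le6$.
\end{definition}

\subsection{Two lemmas on sharing colors}

The first lemma fits three prescribed densities into the palettes.

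\begin{lemma}\label{lem-place}
Let $\rho_1,\rho_2,\rho_3$ be densities with $\rho_1+\rho_2+\rho_3\le1$. There are pairwise disjoint sets $S_1,S_2,S_3$ with these densities such that the following hold whenever $\{i,j,l\}=\{1,2,3\}$.
\begin{enumerate}[label=(\arabic*)]
\item $S_i\setminus P_i$ has measure $e(\rho_i)$.
\item $(S_i\cup S_j)\cap P_l$ has measure at most $\frac12\bigl(e(\rho_i)+e(\rho_j)+s(\rho_i,\rho_j)\bigr)$.
\item If $\rho_3=0$, then $S_1\cap P_2$ and $S_2\cap P_1$ have measure at most $e(\rho_1)/2$ and $e(\rho_2)/2$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat each color separately and omit it from the notation. Let $S_i$ occupy length $\min\{\rho_i,\frac13\}$ of $I_i$. It remains to place length $\varepsilon_i=(\rho_i-\frac13)_+$ of $S_i$, and length $d_i=(\frac13-\rho_i)_+$ of $I_i$ is free. We have $\sum\varepsilon_i\le\sum d_i$, so at most two of the $\varepsilon_i$ are positive.

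If $\varepsilon_i,\varepsilon_j>0$, place both in $I_l$. Their sum is $\rho_i+\rho_j-\frac23$.

If only $\varepsilon_i$ is positive, name the other indices so that $d_j\le d_l$, taking $l=3$ when $\rho_3=0$. Place $\min\{\varepsilon_i/2,d_j\}$ in $I_j$. The rest fits in $I_l$, and its length is
\[
\max\{\varepsilon_i/2,\ \varepsilon_i-d_j\}\le\tfrac12\bigl(\varepsilon_i+(\varepsilon_i-d_j)_+\bigr),
\qquad\text{where }\ \varepsilon_i-d_j=\rho_i+\rho_j-\tfrac23 .
\]
Summing over the colors gives (1)--(3).
\end{proof}

The second lemma is where the ratio $22/5$ arises.

\begin{lemma}\label{lem-rows}
Let $X_1,\ldots,X_t$ be sets of $36n$ colors, and let $Y_1,\ldots,Y_{t-1}$ be sets of at most $51n$ colors. There are subsets $F_i\subseteq X_i$ of size $18n$ such that
\[
|(F_i\cup F_{i+1})\cap Y_i|\le24n\qquad(1\le i<t).
\]
\end{lemma}

\begin{proof}
Fix $i<t$ and let $C=X_i\cap X_{i+1}\cap Y_i$. The sets $X_i\setminus C$ and $X_{i+1}\setminus C$ both have size $d=36n-|C|$. Their intersections with $Y_i$ are disjoint subsets of $Y_i\setminus C$, so they have total size at most $d+15n$. Match $X_i\setminus C$ bijectively with $X_{i+1}\setminus C$, pairing members of $Y_i$ with non-members for as long as possible. Then at most $15n$ pairs have both ends in $Y_i$. Match each color of $C$ with itself.

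These bijections arrange the sets into $36n$ \emph{rows}, each with one entry from every $X_i$. A row is \emph{good at $i$} if its entries in $X_i$ and $X_{i+1}$ together include at most one color of $Y_i$. At least $21n$ rows are good at $i$. We declare all rows good at $0$ and at $t$.

For $1\le i\le t$, choose a set $A_i$ of $6n$ rows that are good at both $i-1$ and $i$. This is possible because $21+21-36=6$. Put $A_0=A_{t+1}=\emptyset$. For $0\le i\le t$, choose a set $E_i\supseteq A_i\cup A_{i+1}$ of $12n$ rows that are good at $i$. Since $E_{i-1}\cap E_i\supseteq A_i$, we can extend $E_{i-1}\cup E_i$ to a set of exactly $18n$ rows. Let $F_i$ consist of the entries of these rows in $X_i$.

The rows of $E_i$ contribute at most $12n$ colors to $(F_i\cup F_{i+1})\cap Y_i$. Each of $F_i$ and $F_{i+1}$ has only $6n$ further entries.
\end{proof}

\section{Reducible configurations}\label{sec-RC}

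In this section, one or two vertices are regarded as precolored and are deleted. Each deleted neighbor removes weight $15$ from a list, so the remaining lists have weight $66$, $51$ or $36$. If $Z$ is the deleted set, we call a fractional coloring of the remaining graph \emph{full} when every vertex receives measure at least $15$, and every vertex at distance at least $3$ from $Z$ receives measure at least $22$. Fullness depends only on the densities, so it is preserved by Observation~\ref{obs-glue}.

\begin{claim}\label{claim-triangle}
Let $H$ be a $3$-colorable graph containing a triangle $p_1p_2p_3$, and suppose all other vertices have lists of weight $66$. Prescribe pairwise light densities with sum at most $1$ on the triangle. Then $H$ has a fractional coloring with these densities in which every vertex has measure at least $15$, and every vertex with no neighbor in the triangle has measure $22$.
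\end{claim}

\begin{proof}
Take a $3$-coloring with $p_i\in V_i$, and color the triangle by Lemma~\ref{lem-place}. Give every other vertex its share, minus the sets of its neighbors in the triangle. By Lemma~\ref{lem-place}(2), it loses at most $(4+4+6)/2=7$ of its measure $22$.
\end{proof}

\begin{claim}\label{claim-fan}
Let $K$ be a plane graph whose outer face is bounded by a triangle $upq$, and suppose $K-u$ is $3$-colorable. Suppose each vertex other than $u,p,q$ has a list of weight $51$ if it is adjacent to $u$, and of weight $66$ otherwise. If $(\rho_p,\rho_q)$ is light, then $K-u$ has a full coloring with these densities at $p$ and $q$.
\end{claim}

\begin{proof}
We use induction on $|V(K)|$.

\case{1} Some vertex $h$ is adjacent to $u$, $p$ and $q$.
\medskip

Define $\gamma=\min\{\frac13,1-\rho_p-\rho_q\}$ on $L(h)$ and $\gamma=0$ elsewhere. Then $\int\gamma=17-\sigma$, where
\[
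\sigma=\int_{L(h)}\Bigl(\rho_p+\rho_q-\frac23\Bigr)_+\le6 .
\]
If $\sigma\le2$, choose a density $\rho_h\le\gamma$ with $\int\rho_h=15$. It has excess $0$, so it forms a light pair with each of $\rho_p$ and $\rho_q$ by \eqref{eq-s}.

Suppose $\sigma>2$. Since $\int_{L(h)}(1-\rho_p-\rho_q)\ge21$, we can choose $\rho_h$ with $\int\rho_h=15$ and $\gamma\le\rho_h\le1-\rho_p-\rho_q$ on $L(h)$. Then $e(\rho_h)\le\int(\rho_h-\gamma)=\sigma-2\le4$. At each color of $L(h)$,
\[
\bigl(\rho_p+\gamma-\tfrac23\bigr)_++\bigl(\rho_p+\rho_q-\tfrac23\bigr)_+
\le\bigl(\rho_p-\tfrac13\bigr)_++\bigl(\rho_q-\tfrac13\bigr)_+ .
\]
Indeed, if $\rho_p+\rho_q\le\frac23$, then $\gamma=\frac13$ and the left side is $(\rho_p-\frac13)_+$. Otherwise $\rho_p+\gamma=1-\rho_q$, and the left side is $\rho_p-\frac13+(\rho_q-\frac13)_+$. Outside $L(h)$ we have $(\rho_p+\gamma-\frac23)_+\le(\rho_p-\frac13)_+$. Therefore $s(\rho_p,\gamma)+\sigma\le e(\rho_p)+e(\rho_q)\le8$, and
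\[
s(\rho_p,\rho_h)\le s(\rho_p,\gamma)+\sigma-2\le6 .
\]
So $(\rho_p,\rho_h)$ is light, and by symmetry so is $(\rho_q,\rho_h)$.

For either range of $\sigma$, color the parts of $K$ bounded by $uph$ and $uqh$ by induction, and the part bounded by $pqh$ by Claim~\ref{claim-triangle}. Observation~\ref{obs-glue} combines the three colorings.

\case{2} No vertex is adjacent to all of $u$, $p$ and $q$.
\medskip

Consider the triangles through $u$ other than $upq$. The discs they bound are nested or have disjoint interiors. Delete the vertices inside the maximal discs, and call the resulting graph $K'$. In $K'$, every triangle through $u$ bounds a face. Consequently, each neighbor of $u$ has at most two neighbors in $N(u)$.

Let $p^*$ be the neighbor of $p$ in $N(u)\setminus\{q\}$ in $K'$, if there is one, and define $q^*$ symmetrically. By the assumption of this case, $p^*$ is not adjacent to $q$, and $q^*$ is not adjacent to $p$.

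Take a $3$-coloring of $K'-u$ with $p\in V_1$ and $q\in V_2$. Color $p$ and $q$ by Lemma~\ref{lem-place} with $\rho_3=0$. Give every other vertex its share, minus the sets of its neighbors in $\{p,q\}$. A vertex of $V_3$ loses at most $7$, and a vertex of $V_1\cup V_2$ loses at most $2$. Among the other neighbors of $u$, only $p^*$ and $q^*$ lose anything, and each loses at most $4$. Thus a vertex can have measure below $15$ only if it is $p^*$ or $q^*$ and lies in $V_3$, and then it lacks at most $2$.

Suppose $p^*\in V_3$. It has at most one neighbor in $N(u)\setminus\{p\}$. Choose $j\in\{1,2\}$ so that this neighbor, if it exists, is not in $V_j$. The set $(L(p^*)\times I_j)\setminus\phi(p)$ has measure at least $17-15=2$. Give a subset of measure $2$ to $p^*$, and remove it from the sets of the neighbors of $p^*$. Only vertices of $V_j$ that are not adjacent to $u$ are affected. If $q^*\in V_3$, treat it in the same way. These two operations do not conflict, because two vertices of $V_3$ are nonadjacent. A vertex of $V_1\cup V_2$ that is not adjacent to $u$ has now lost at most $2+2+2$ of its measure $22$. Vertices at distance at least $3$ from $u$ have lost nothing. So the coloring of $K'-u$ is full.

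Shrink the set of each neighbor of $u$ to measure exactly $15$. Every neighbor of $u$ other than $p$ and $q$ then has excess at most $2$. If $uyz$ bounds one of the maximal discs, then at most one of $y,z$ lies in $\{p,q\}$, so $(\rho_y,\rho_z)$ is light by \eqref{eq-s}. Color these discs by induction and apply Observation~\ref{obs-glue}.
\end{proof}

\begin{claim}\label{claim-two}
Let $G$ be a planar graph with an edge $uv$, and suppose $H=G-\{u,v\}$ is $3$-colorable. If each vertex $x$ of $H$ has a list of weight $66-15|N(x)\cap\{u,v\}|$, then $H$ has a full coloring.
\end{claim}

\begin{proof}
Fix a $3$-coloring $V_1,V_2,V_3$ of $H$. Call a vertex of $H$ \emph{special}, \emph{outer} or \emph{inner} according as it has two, one or no neighbors in $\{u,v\}$. If there is no special vertex, the shares form a full coloring. So assume there are $t\ge1$ special vertices.

Embed $G$ in the sphere. The edge $uv$ and the paths $uxv$ with $x$ special cut the sphere into closed discs $D_0,\ldots,D_t$. Number the special vertices so that $D_0$ is bounded by $ux_1v$, $D_t$ by $ux_tv$, and $D_i$ by $ux_ivx_{i+1}$ for $1\le i<t$. Let $H_i$ be the part of $H$ drawn in $D_i$.

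For $1\le i<t$, at most one outer vertex is adjacent to all of $u,x_i,x_{i+1}$. Indeed, $v$ is also adjacent to these three vertices, and $G$ contains no $K_{3,3}$. Likewise, at most one outer vertex is adjacent to all of $v,x_i,x_{i+1}$. Call $i$ \emph{tight} if $x_ix_{i+1}$ is not an edge, and both of these outer vertices exist and lie in different classes. For tight $i$, let $Y_i$ be the intersection of their lists. Otherwise let $Y_i=\emptyset$.

Apply Lemma~\ref{lem-rows} with $X_i=L(x_i)$, and prescribe
\[
\rho_{x_i}=\tfrac12\ \text{ on }F_i,\qquad \rho_{x_i}=\tfrac13\ \text{ on }L(x_i)\setminus F_i .
\]
Then $\int\rho_{x_i}=12+3=15$ and $e(\rho_{x_i})=3$. By Observation~\ref{obs-glue}, it is enough to find a full coloring of each $H_i$ with these densities. When $1\le i<t$, write $x=x_i$ and $x'=x_{i+1}$.

\case{1} $1\le i<t$ and $xx'$ is an edge.
\medskip

The pair $(\rho_x,\rho_{x'})$ is light by \eqref{eq-s}. The edge $xx'$ divides $D_i$ into two discs bounded by $uxx'$ and $vxx'$. Apply Claim~\ref{claim-fan} to each of them, and combine the colorings along $xx'$.

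\case{2} $i\in\{0,t\}$, or $xx'$ is not an edge and $i$ is not tight.
\medskip

Each special vertex $x_l$ of $H_i$ takes its share. In addition, over each color of $F_l$, it takes length $\frac1{18}$ in one of the other two palettes and length $\frac19$ in the remaining one. These additions have measure $1$ and $2$. If some outer vertices are adjacent to both special vertices, they all lie in one class $V_j$, which contains neither special vertex. In that case both additions of measure $1$ are made in $P_j$.

Every other vertex takes its share, minus the sets of its special neighbors. An outer vertex loses at most $2$ of its measure $17$, and an inner vertex loses at most $4$ of its measure $22$. Only neighbors of special vertices lose anything, so the coloring is full.

\case{3} $i$ is tight.
\medskip

Let $y\in N(u)$ and $z\in N(v)$ be the two outer common neighbors of $x$ and $x'$. We may assume that $y\in V_1$ and $z\in V_2$, so $x,x'\in V_3$. The disc $D_i$ consists of four discs bounded by the triangles $uxy$, $ux'y$, $vxz$, $vx'z$, and a disc bounded by the cycle $xyx'z$. All vertices inside the last disc are inner. We color that disc first.

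For each color $c$, choose a set $A(c)\subseteq I_1\cup I_2$ of length $\frac16$ as follows. If $c\in Y_i=L(y)\cap L(z)$, put half of it in $I_1$ and half in $I_2$. If $c\in L(y)\setminus L(z)$, put it in $I_2$. Otherwise put it in $I_1$. The vertex $x$ takes its share and the sets $\{c\}\times A(c)$ for $c\in F_i$. The vertex $x'$ takes its share and the sets $\{c\}\times A(c)$ for $c\in F_{i+1}$. Every other vertex of the disc takes its share, minus the sets of its special neighbors.

An inner vertex loses at most $3+3$. Each of $y$ and $z$ loses only over the colors of $(F_i\cup F_{i+1})\cap Y_i$, and it loses length $\frac1{12}$ over each. By Lemma~\ref{lem-rows}, this loss has measure at most $24/12=2$. So $y$ and $z$ keep measure at least $15$, and we shrink their sets to measure exactly $15$.

Both $y$ and $z$ have excess $0$. Hence the densities at the ends of each edge of $xyx'z$ form a light pair. Claim~\ref{claim-fan} and Observation~\ref{obs-glue} extend the coloring to the four triangles.
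\end{proof}

We now use the extra measure at distance at least $3$ to pass gradually to a $4$-coloring. Changing a fractional coloring layer by layer is a familiar device in precoloring extension; compare \cite{KKKLV}.

\begin{lemma}\label{key-lemma}
Let $G$ be a graph and $Z$ a set of at most two vertices. Suppose that $G$ is planar after the vertices of $Z$ are made adjacent, and that the vertices of $G-Z$ at distance at most $7$ from $Z$ induce a $3$-colorable graph. Let $L$ be a list assignment of $G-Z$ with
\[
|L(x)|\ge\bigl(66-15|N(x)\cap Z|\bigr)n .
\]
Then for each color $c$ there is a random independent set $J_c\subseteq\{x: c\in L(x)\}$ such that $\sum_c\Pr(x\in J_c)\ge15n$ for every vertex $x$ of $G-Z$.
\end{lemma}

\begin{proof}
We may assume that the list sizes are exactly as stated. After adding new vertices to $Z$ and an edge if necessary, we may also assume that $Z$ consists of two adjacent vertices. Let $d(x)$ be the distance from $x$ to $Z$. Claim~\ref{claim-two} gives a full coloring $\phi$ of the vertices with $1\le d(x)\le7$. By the Four-Color Theorem \cite{RSST}, $G-Z$ has a fractional coloring $\psi$ in which every vertex has density $\frac14$ on its list. Put
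\[
\alpha_0=\alpha_1=\alpha_2=1,\qquad
(\alpha_3,\ldots,\alpha_7)=\bigl(\tfrac34,\tfrac12,\tfrac13,\tfrac15,\tfrac1{11}\bigr),\qquad
\alpha_i=0\ \ (8\le i\le\infty).
\]
Choose $\lambda,t\in[0,1)$ independently and uniformly. Put $x$ in $J_c$ if
\[
\lambda<\alpha_{d(x)}\ \text{ and }\ (c,t)\in\phi(x),
\qquad\text{or}\qquad
\lambda\ge\alpha_{d(x)-1}\ \text{ and }\ (c,t)\in\psi(x).
\]
If $x$ and $x'$ are adjacent, then $\alpha_{d(x')-1}\ge\alpha_{d(x)}$. So they cannot enter $J_c$ by different rules, and $J_c$ is independent.

The required bound is clear when $d(x)\le2$. When $d(x)=i\ge3$,
\[
\frac1n\sum_c\Pr(x\in J_c)\ge22\alpha_i+\frac{33}2(1-\alpha_{i-1}).
\]
For $i=3,\ldots,8$, the right side equals $\frac{33}2,\frac{121}8,\frac{187}{12},\frac{77}5,\frac{76}5,15$. For larger $i$ it equals $\frac{33}2$.
\end{proof}

\section{Building the graph from reducible configurations}\label{sec-order}

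As in \cite{ATV}, a fractional coloring of a graph of bounded size can be rounded by treating the colors independently. To obtain a bound that does not depend on the size of the graph, we add the vertices in small batches and partly recolor a neighborhood of each batch. Only the vertices at the rim of that neighborhood lose colors. The loss is exponentially small in the radius, and we arrange that each vertex is affected only polynomially many times.

Throughout this section, $G\in\Lk$, the sets $W(u)$ are as in Definition~\ref{def-class}, and $R\ge2$ is an integer to be chosen later. For $x\notin Z$, let $B(x,Z,\ell)$ be the set of vertices at distance at most $\ell$ from $x$ in $G-Z$.

\subsection{The batches}

We use the weak coloring numbers of Kierstead and Yang \cite{KY}. Given a linear order of $V(G)$, a vertex $x$ \emph{weakly $r$-reaches} $y$ if some path of length at most $r$ from $x$ to $y$ has $y$ as its smallest vertex. Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz \cite{HOQRS} proved that, for every $r$, every planar graph has an order in which each vertex weakly $r$-reaches at most
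\[
w=\binom{r+2}{2}(2r+1)
\]
vertices, itself included. Fix such an order $v_1<v_2<\cdots$ for $r=150R$. Let $\WR(x)$ be the set of vertices that $x$ weakly $r$-reaches, and put $O_t=\{v_1,\ldots,v_t\}$.

\begin{definition}
Let $Z$ be a set of at most two vertices, let $x\notin Z$, and put $R_Z=5^{|Z|}R$. We say that $x$ is \emph{$t$-ready via $Z$} if
\begin{enumerate}[label=(\arabic*)]
\item $B(x,Z,R_Z)$ is disjoint from $O_t$;
\item $B(x,Z,3R_Z)$ is disjoint from $W(z)$ for each $z\in Z$;
\item the subgraph induced by $B(x,Z,3R_Z)\cup Z$ is planar after the vertices of $Z$ are made adjacent.
\end{enumerate}
\end{definition}

Conditions (2) and (3) do not depend on $t$, and (3) is automatic when $|Z|\le1$. Every vertex is $0$-ready via $\emptyset$, and no vertex is $|V(G)|$-ready. Let $\tau(x)$ be the largest $t$ for which $x$ is $t$-ready via some set. Let $Z(x)$ be such a set of minimum size.

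The \emph{batches} are the nonempty sets $X(t,Z)=\{x:\tau(x)=t,\ Z(x)=Z\}$. List them in nondecreasing order of $t$. For a batch $X=X(t,Z)$, let $U$ be the union of the earlier batches. The \emph{zone} $Q(t,Z)$ is the set of vertices at distance at most $R$ from $X$ in $G[U\cup X]-Z$.

\begin{observation}\label{obs-zone}
Let $Q=Q(t,Z)$ be a zone.
\begin{enumerate}[label=(\arabic*)]
\item Every vertex of $Q$ weakly $26R$-reaches $v_{t+1}$.
\item The graph $G[Q\cup Z]$ and the set $Z$ satisfy the hypotheses on the graph in Lemma~\ref{key-lemma}.
\end{enumerate}
\end{observation}

\begin{proof}
Let $y\in X(t,Z)$. The ball $B(y,Z,R_Z)$ avoids $O_t$, and it contains $v_{t+1}$ because $y$ is not $(t+1)$-ready. Each $x\in Q$ is within distance $R\le R_Z$ of some such $y$ in $G-Z$. So $x$ is joined to $v_{t+1}$ inside that ball by a path of length at most $R+R_Z\le26R$. This proves (1).

It also shows that $Q\subseteq B(y,Z,3R_Z)$ for every $y\in X(t,Z)$. Hence the planarity condition holds, and $Q$ avoids $W(z)$ for each $z\in Z$. For $z\in Z$, let $Q_z$ be the set of vertices of $Q$ at distance at most $7$ from $z$ in $G$. Each $Q_z$ induces a $3$-colorable graph. Suppose $Z=\{z,z'\}$. If $z$ and $z'$ are at distance at most $15$, then $Q_z\cup Q_{z'}$ lies within distance $22$ of $z$. Otherwise $Q_z$ and $Q_{z'}$ are disjoint and no edge joins them. In both cases their union induces a $3$-colorable graph.
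\end{proof}

\begin{lemma}\label{lem-few}
Every vertex lies in at most $K=35wR^2$ zones.
\end{lemma}

\begin{proof}
Fix a vertex $x$. By Observation~\ref{obs-zone}(1), at most $w$ values of $t$ occur among the zones $Q(t,Z)$ containing $x$. Fix $t$, and suppose $x\in Q(t,Z)$ with $Z\ne\emptyset$. Let $y\in X(t,Z)$ be within distance $R$ of $x$ in $G-Z$.

By the minimality of $Z(y)$, the vertex $y$ is not $t$-ready via $\emptyset$. So there is a path of length at most $2R$ from $x$ to $O_t$. Fix one such path, depending only on $x$ and $t$. It contains a vertex $z\in Z$, since otherwise $B(y,Z,3R)$ would meet $O_t$. As $z\ne x$, there are at most $2R$ choices for $z$.

Suppose $|Z|=2$. Then $y$ is not $t$-ready via $\{z\}$, so $B(y,\{z\},15R)$ meets $O_t\cup W(z)$. Hence $G-z$ has a path of length at most $16R$ from $x$ to $O_t\cup W(z)$. Fix one such path, depending only on $x$, $t$ and $z$. It contains the other vertex of $Z$, since otherwise $B(y,Z,17R)$ would meet $O_t\cup W(z)$, whereas $R_Z=25R$. This leaves at most $16R$ choices for that vertex.

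Thus at most $1+2R+32R^2\le35R^2$ sets $Z$ occur for each $t$.
\end{proof}

The next proof adapts standard arguments for uniform quasi-wideness. See \cite{KPRS,Sokolowski} for the use of weak coloring numbers and sunflowers, and \cite{ADK} for the use of an excluded minor.

\begin{lemma}\label{lem-small}
Every zone has at most $N=w!\,\ell^{\,w}$ vertices, where $\ell=(k+3)w^3$.
\end{lemma}

\begin{proof}
Suppose $Q=Q(t,Z)$ has more than $N$ vertices. Every $x\in Q$ has $\tau(x)\le t$. We obtain a contradiction by finding a vertex of $Q$ that is $(t+1)$-ready.

The sets $\WR(x)$ have size at most $w$, and they are distinct because $x$ is the largest member of $\WR(x)$. By the sunflower lemma of Erd\H{o}s and Rado \cite{ER}, there are a set $A\subseteq Q$ of size $\ell$ and a set $S$ such that $\WR(x)\cap\WR(x')=S$ for all distinct $x,x'\in A$. Here $|S|\le w$.

The smallest vertex of any path of length at most $150R$ between two members of $A$ lies in $S$. Therefore the balls $B_x=B(x,S,75R)$, for $x\in A\setminus S$, are pairwise disjoint. Let $Z_x$ be the set of vertices of $S$ with a neighbor in $B_x$. Then $B(x,Z_x,j)=B(x,S,j)$ for all $j\le75R$.

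Discard from $A\setminus S$ the vertices $x$ of the following four kinds.
\begin{itemize}
\item $|Z_x|\ge3$. Since $G$ has no $K_{3,3}$ minor, each triple of $S$ lies in at most two of the sets $Z_x$. So there are at most $2\binom w3$ such vertices.
\item $|Z_x|=2$, and no other $x'\in A\setminus S$ has $Z_{x'}=Z_x$. There are at most $\binom w2$ such vertices.
\item $B_x$ meets $W(z)$ for some $z\in S$. There are at most $kw$ such vertices.
\item $B(x,S,25R)$ meets $O_{t+1}$. Take a shortest path in this ball from $x$ to $O_{t+1}$, and let $y$ be its last vertex. Combining it with the path from Observation~\ref{obs-zone}(1), we see that $v_{t+1}$ weakly $51R$-reaches $y$. The balls are disjoint, so there are at most $w$ such vertices.
\end{itemize}
Since $\ell>w+2\binom w3+\binom w2+kw+w$, some vertex $x$ remains. It satisfies conditions (1) and (2) for being $(t+1)$-ready via $Z_x$. If $|Z_x|=2$, then another ball $B_{x'}$ supplies a path between the two vertices of $Z_x$ that avoids $B_x$. Contracting this path to an edge proves condition (3). This is the desired contradiction.
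\end{proof}

\subsection{Proof of Theorem~\ref{main-thm}}

\noindent{\bf The upper bound.}
Let $0<\eta\le1$, and let $R\ge2$ be the least integer such that
\begin{equation}\label{eq-R}
4K\theta\le\eta,\qquad\text{where }\ \theta=(1+\eta)^{-(R-1)} .
\end{equation}
Since $w=O(R^3)$ and $K=O(R^5)$, we have $R=O(\eta^{-2})$. The minimality of $R$ gives $\theta\ge\eta/(8K)$. Hence $1/\theta=O(\eta^{-11})$ and $\log N=O_k(\eta^{-7})$. So there is a constant $C_k$ such that
\begin{equation}\label{eq-m}
N\exp(-\eta^2\theta^2m/40)<1\qquad\text{whenever }\ m\ge C_k\eta^{-32}.
\end{equation}
For such $m$, put
\[
M=\lceil(1+\eta)m\rceil,\qquad n=\lceil(1+2\eta)M/15\rceil,\qquad a=66n .
\]
Note that $M\le15n$ and $a\le80M$. We show that $G$ is $(a,m)$-choosable.

Let $L$ assign lists of size $a$. We color the batches in order. At all times, each colored vertex $x$ has a set $\varphi(x)\subseteq L(x)$ of at most $M$ colors, and adjacent vertices have disjoint sets.

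Consider the batch $X=X(t,Z)$, with zone $Q$ and previously colored set $U$. For each $x\in Q$, remove from $L(x)$ the colors currently used by its neighbors in $Z$. By Observation~\ref{obs-zone}(2), Lemma~\ref{key-lemma} applies to the remaining lists. It gives random independent sets $J_c\subseteq Q$ with
\[
\sum_c\Pr(x\in J_c)\ge15n\ge(1+2\eta)M\qquad(x\in Q).
\]
Choose the sets $J_c$ and uniform labels $\lambda_c\in[0,1)$, all independently.

Let $d(x)$ be the distance from $x$ to $X$ in $G[U\cup X]-Z$. Put $\theta_j=(1+\eta)^{-j}$ for $0\le j<R$, and $\theta_R=0$. The new set of a vertex $x\in Q$ consists of
\begin{itemize}
\item the \emph{fresh} colors $c$, for which $x\in J_c$ and $\lambda_c<\theta_{d(x)}$; and
\item if $d(x)\ge1$, the \emph{retained} colors $c\in\varphi(x)$, for which $\lambda_c\ge\theta_{d(x)-1}$.
\end{itemize}
Vertices outside $Q$ keep their sets.

The new sets are disjoint on edges. Adjacent vertices share no fresh color and no retained color. If $x,x'\in Q$ are adjacent, then $\theta_{d(x')-1}\ge\theta_{d(x)}$ whenever $d(x')\ge1$, so no color is fresh at $x$ and retained at $x'$. Fresh colors avoid the colors of neighbors in $Z$. Finally, a vertex of $Q$ with a neighbor in $U\setminus(Q\cup Z)$ has $d(x)=R$, so it has no fresh color.

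The expected size of the new set of $x$ is at least $(1+2\eta)M$ if $d(x)=0$, and at least $|\varphi(x)|-\theta M$ if $d(x)=R$. If $d(x)=j$ with $0<j<R$, it is at least
\[
\theta_j(1+2\eta)M+\bigl(1-(1+\eta)\theta_j\bigr)|\varphi(x)|\ge|\varphi(x)|+\eta\theta M .
\]
This size is a sum of at most $a$ independent indicator variables. By Hoeffding's inequality \cite{Hoeffding}, it falls more than $\eta\theta M$ below its expectation with probability at most
\[
\exp(-2\eta^2\theta^2M^2/a)\le\exp(-\eta^2\theta^2m/40).
\]
By Lemma~\ref{lem-small} and \eqref{eq-m}, there is an outcome in which this happens at no vertex of $Q$. Fix such an outcome, and reduce every set with more than $M$ colors to exactly $M$ colors. Each vertex of $X$ now has $M$ colors, and the number of colors at any other vertex of $Q$ has dropped by at most $2\theta M$.

After the last batch, Lemma~\ref{lem-few} and \eqref{eq-R} show that every vertex has at least
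\[
(1-2K\theta)M\ge(1-\eta/2)(1+\eta)m\ge m
\]
colors. Thus $ch_m(G)\le a=\frac{22}5m+O(\eta m+1)$. Taking $\eta=(C_k/m)^{1/32}$ for $m\ge C_k$ proves the upper bound.

\medskip
\noindent{\bf The lower bound.}
We recall Chappell's construction \cite{Chappell} and check that it lies in $\mathcal L_1$. It suffices to consider $4m\le a<22m/5$.

Let $u$ and $v$ be two vertices. A \emph{chain} consists of vertices $x_0,x_1,x_2$ adjacent to both $u$ and $v$, together with an edge $y_iz_i$ for each $i\in\{1,2\}$. Both ends of $y_iz_i$ are adjacent to $x_{i-1}$ and $x_i$; moreover, $y_i$ is adjacent to $u$, and $z_i$ is adjacent to $v$. A \emph{gadget} consists of two chains, the second written with primes, and the edge $x_2x_2'$.

Give $u$ and $v$ lists of size $a$. For each pair of $m$-sets $A\subseteq L(u)$ and $A'\subseteq L(v)$, take one gadget on $u$ and $v$. The resulting graph $G$ is planar, as the gadgets can be drawn side by side between $u$ and $v$. To $3$-color $G-u$, use color $1$ on $v$ and all $y_i,y_i'$, color $2$ on all $x_i,z_i'$, and color $3$ on all $z_i,x_i'$. Hence $G\in\mathcal L_1\subseteq\Lk$.

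Let $T_0,T_1,T_2,T$ be disjoint sets of new colors, of sizes $m,m,m,a-4m$, and let $C$ be their union. In both chains of the gadget for $(A,A')$, use the following lists of size $a$:
\[
L(y_i)=A\cup C,\qquad L(z_i)=A'\cup C,\qquad L(x_i)=A\cup A'\cup(C\setminus T_i).
\]
We take $L(u)$ and $L(v)$ disjoint.

Suppose $\varphi$ is an $m$-fold $L$-coloring, and consider the gadget for $(\varphi(u),\varphi(v))$. All its vertices other than $u,v$ use only colors of $C$. Since $y_i$ and $z_i$ use $2m$ of them, $|\varphi(x_{i-1})\cup\varphi(x_i)|\le m+|T|$ for $i=1,2$. Consequently, $\varphi(x_0)\cap\varphi(x_1)\cap\varphi(x_2)$ has at least $m-2|T|$ colors, and they all lie in $T$. The same holds in the second chain. As $x_2x_2'$ is an edge, we get $2(m-2|T|)\le|T|$, that is, $a\ge22m/5$. This contradiction finishes the proof of Theorem~\ref{main-thm}. \qed

\end{document}
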